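\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand\tn[1]{\vert\kern-0.25ex\vert\kern-0.25ex\vert #1\vert\kern-0.25ex\vert\kern-0.25ex\vert}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[The sparsity threshold for Gordon's theorem]{The sparsity threshold for Gordon's escape theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

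\begin{abstract}
Let $\Phi\in\R^{m\times n}$ be a sparse Johnson--Lindenstrauss transform with $s$ non-zeroes per column, and let $T$ be any subset of the unit sphere, with Gaussian mean width $g(T)$. We prove that with high probability
$$\inf_{x\in T}\|\Phi x\|_2\ \ge\ 1-\frac{g(T)}{\sqrt m}-\eps$$
once $s\ge C(\eps)\sqrt{m\log(en/m)}$. This is Gordon's inequality for Gaussian matrices, with its exact constant. If the vectors of $T$ have coordinates bounded by $\alpha$, then $s\ge C(\eps)(\alpha\sqrt{m\log(en/m)}+\log(en/m))$ is enough. We show that this sparsity has the optimal order. Gordon's upper bound, which fails at this sparsity in the Euclidean norm, holds with its exact constant in a truncated Euclidean norm. It follows that convex recovery programs succeed with sparse measurements down to the Gaussian phase transition, and that every constrained least squares program admits a sparse sketch of the Gaussian size.
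\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Random linear maps are used to shrink optimization problems, to acquire structured signals, and to compress point sets. In each of these uses there is a set $T\subset S^{n-1}$ of directions that the map must not destroy. For a Gaussian map, the number of rows needed is governed by the \emph{Gaussian mean width}
$$g(T)=\E\sup_{x\in T}\langle\gamma,x\rangle,$$
where $\gamma$ is a standard Gaussian vector.

\begin{theorem}[Gordon \cite{Gor85,Gor88}]
Let $G\in\R^{m\times n}$ have independent $N(0,1/m)$ entries and fix $\eps>0$. With probability tending to one as $m\to\infty$, every $x\in T$ satisfies
\begin{equation}\label{eq:gordon}
1-\frac{g(T)}{\sqrt m}-\eps\ \le\ \|Gx\|_2\ \le\ 1+\frac{g(T)}{\sqrt m}+\eps .
\end{equation}
\end{theorem}

The left inequality is the theorem on \emph{escape through a mesh}: the kernel of $G$ avoids $T$ as soon as $m$ is slightly larger than $g^2(T)$. The coefficient $1$ of $g(T)/\sqrt m$ matters here. It gives the exact location of the phase transition for $\ell_1$-minimization, for nuclear norm minimization, and for other convex recovery programs \cite{CRPW12,ALMT14}. For subgaussian matrices, \eqref{eq:gordon} is known with an unspecified coefficient \cite{KM05,Dir16}. Oymak and Tropp \cite{OT18} obtained the exact coefficient in the escape theorem for independent entries with bounded standardized moments. A matrix whose density tends to zero does not have such moments.

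For speed one prefers the sparse Johnson--Lindenstrauss transform (SJLT) of Kane and Nelson \cite{KN14}. It has $s$ non-zeroes per column, so it can be applied to $x$ in time $O(s\|x\|_0)$. Bourgain, Dirksen and Nelson \cite{BDN15} asked for an analog of Gordon's theorem for this matrix. They proved a two-sided bound, up to polylogarithmic factors, in terms of a parameter that records the position of $T$ relative to the coordinate axes. For some sets their bound requires $s$ to be essentially as large as $m$. This is unavoidable if both inequalities are wanted, by a result of Nelson and Nguy\~{\^e}n on sparse vectors \cite{NN13}. When $T$ is the sphere of a subspace much more is now known: see Tropp \cite{Tro26} for the lower inequality, and Chenakkod, Derezi\'nski and Dong \cite{CDD26} and Heidary \cite{Hei26} for both. These are spectral results and do not apply to general sets.

The simplest obstruction to sparsity concerns only the \emph{upper} inequality. If a row of the SJLT $\Phi$ has $k$ non-zeroes, then some $k$-sparse unit vector $x$ has $\|\Phi x\|_2^2\ge k/s$. Recovery guarantees, however, use the lower inequality. It is a familiar principle that lower bounds tolerate heavy tails \cite{Men15}, but the small-ball method behind it is ineffective here, because a row of $\Phi$ annihilates $e_1$ with probability $1-s/m$. This leaves the following question.

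\begin{question}\label{que:main}
\textup{How sparse can the SJLT be and still satisfy Gordon's escape theorem, with the Gaussian constant, for every set $T$?}
\end{question}

\noindent\textbf{Our main contribution:} We answer Question~\ref{que:main} up to a constant factor. Throughout we assume $n\ge m$, we use the block form of the SJLT (Section~\ref{sec:prelim}), and we write
$$L=\log(en/m),\qquad \alpha(T)=\sup_{x\in T}\|x\|_\infty\le 1 .$$
For $\theta>0$ define the \emph{truncated Euclidean norm} on $\R^m$ by
\begin{align*}
\tn{v}_\theta&=\max\{\langle u,v\rangle:\ \|u\|_2\le1,\ \|u\|_\infty\le\theta\}\\
&=\min\{\|y\|_2+\theta\|w\|_1:\ v=y+w\}.
\end{align*}
This norm never exceeds $\|v\|_2$, and it equals $\|v\|_2$ if $\|v\|_\infty\le\theta\|v\|_2$.

\begin{theorem}[Main Theorem]\label{thm:main}
For every $0<\eps<1/2$ there are constants $\Lambda(\eps)$ and $C(\eps)$ with the following property. Let $T\subset S^{n-1}$ satisfy $g(T)\le\sqrt m$, and let $\Phi$ be an SJLT with
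\begin{equation}\label{eq:s}
s\ \ge\ C(\eps)\big(\alpha(T)\sqrt{mL}+L\big).
\end{equation}
Put $\theta=\Lambda(\eps)^{-1}\sqrt{s/(mL)}$. Then with probability at least $1-e^{-\sqrt m}$,
\begin{equation}\label{eq:two}
\sup_{x\in T}\big|\,\tn{\Phi x}_\theta-1\big|\ \le\ \frac{g(T)}{\sqrt m}+\eps ,
\end{equation}
and in particular
\begin{equation}\label{eq:escape}
\inf_{x\in T}\|\Phi x\|_2\ \ge\ 1-\frac{g(T)}{\sqrt m}-\eps .
\end{equation}
\end{theorem}

Thus sparsity of order $\sqrt{mL}$ serves every set, with no information about $T$ beyond its width. At the other extreme, if $n=O(m)$ and $\alpha(T)=O(m^{-1/2})$, a bounded number of non-zeroes per column is enough. Inequality \eqref{eq:two} shows that any failure of Gordon's upper bound is due to a few large coordinates of $\Phi x$.

Below the threshold \eqref{eq:s}, the escape theorem fails with every coefficient in front of $g(T)/\sqrt m$.

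\begin{theorem}\label{thm:lower}
For every $0<\eps<1/2$ there is $c(\eps)>0$ with the following property. Suppose that $m\le c(\eps)n$, that $\sqrt{L/m}\le\alpha\le1$ with $\alpha^{-2}$ an integer, and that
$$s\le c(\eps)\,\alpha\sqrt{mL}.$$
Then there is a fixed set $T\subset S^{n-1}$ with $\alpha(T)\le\alpha$ and $g(T)\le\eps\sqrt m$ such that $\inf_{x\in T}\|\Phi x\|_2\le\eps$ with probability at least $9/10$.
\end{theorem}

At $\alpha=\sqrt{L/m}$ we have $\alpha\sqrt{mL}=L$, so both terms of \eqref{eq:s} are needed.

\subsection{Applications}
We describe three consequences. Precise statements are in Section~\ref{sec:apps}.

\medskip
\noindent\textbf{Convex recovery:} Suppose a signal is estimated from $\Phi x_0$ by minimizing a convex function, and let $T$ be the set of unit descent directions at $x_0$. Then $m\ge(1+\eps)g^2(T)$ measurements give exact and noise-stable recovery, with $s$ of order $\sqrt{mL}$. This is the Gaussian threshold of \cite{ALMT14}. It holds for every regularizer and every signal, in any basis.

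\medskip
\noindent\textbf{Compressible vectors:} Take $T=\{x\in S^{n-1}:\|x\|_1\le\sqrt k\}$. We obtain matrices with the optimal number $m\simeq k\log(en/k)$ of rows and with $s\lesssim\sqrt k\log(en/k)$ that are bounded below on $T$. This is the restricted eigenvalue condition. A restricted isometry with that many rows must in general be dense \cite{NN13}.

\medskip
\noindent\textbf{Constrained least squares:} Pilanci and Wainwright \cite{PW15} showed that a dense sketch with $m\simeq\eps^{-2}g^2(T)$ rows preserves the optimum of a constrained least squares program, where $T$ is determined by the tangent cone. Sparse sketches were analyzed in \cite{BDN15}, with polylogarithmic losses in $m$ and a sparsity that depends on the data matrix. We obtain the same $m$ as in the dense case, for all data and all convex constraints, with $s$ of order $\sqrt{mL}\log m$.

\medskip
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:overview} outlines the argument. Sections~\ref{sec:sparse}, \ref{sec:small} and \ref{sec:flat} treat three special kinds of sets, and Section~\ref{sec:main} combines them to prove Theorem~\ref{thm:main}. Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}. Section~\ref{sec:apps} contains the applications and Section~\ref{sec:disc} lists what remains open. The standard inequalities that we use are stated in Appendix~\ref{sec:tools}.

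\section{Preliminaries}\label{sec:prelim}

The letter $C$ without an argument denotes an absolute constant that may change between occurrences, and $A\lesssim B$ means $A\le CB$. The symbols $\gamma,\gamma'$ denote independent standard Gaussian vectors.

Let $m=sB$, and split the rows into $s$ blocks of size $B$. For $j\in[n]$ and $l\in[s]$, let $Z_{jl}\in\R^m$ have a single non-zero entry, equal to $\pm s^{-1/2}$ with a uniform sign and placed in a uniform row of block $l$. All these choices are independent. We call the vectors $Z_{jl}$ \emph{pieces}. The SJLT is the matrix $\Phi$ whose $j$th column is $\sum_lZ_{jl}$. For fixed $u\in\R^m$ the variable $\langle u,Z_{jl}\rangle$ is symmetric, and
\begin{equation}\label{eq:piece}
|\langle u,Z_{jl}\rangle|\le\frac{\|u\|_\infty}{\sqrt s},\qquad\sum_{l=1}^s\E\langle u,Z_{jl}\rangle^2=\frac{\|u\|_2^2}{m}.
\end{equation}

The following parameters stay fixed through Section~\ref{sec:main}. Let $\eta$ be a sufficiently small absolute multiple of $\eps$. Let $\Lambda$ be sufficiently large in terms of $\eta$, and take $C(\eps)=2\Lambda^4/\eta^2$. Set
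$$\alpha=\min\Big\{1,\ \max\Big(\frac{2\alpha(T)}{\eta^2},\ \Lambda^2\sqrt{\frac Lm}\Big)\Big\},\qquad R=\alpha\sqrt{\frac mL},\qquad b=\frac\theta{\sqrt s}=\frac1{\Lambda\sqrt{mL}} .$$
Condition \eqref{eq:s} gives $m\ge s\ge\Lambda^4L$ and $s\ge\Lambda^2\alpha\sqrt{mL}$. Consequently
\begin{equation}\label{eq:par}
R\ge\Lambda^2,\qquad\theta^2m\ge R,\qquad\theta\sqrt s\ge\Lambda\alpha,\qquad m/R\ge\sqrt m .
\end{equation}

Let $k_i=2^i\lceil\alpha^{-2}\rceil$ for $i\ge0$. Let $I$ be the largest index with $k_I\le\eta^5m/L$, and put $k=k_I$. Such an index exists because $k_0\le2\alpha^{-2}=2m/(LR^2)$. We have
\begin{equation}\label{eq:k}
k\ge\frac{\eta^5m}{2L},\qquad k^{-1/2}\le\alpha,\qquad 2^I\le R^2,\qquad k\log\frac{en}{\eta k}\lesssim\eta^4m .
\end{equation}
For the last bound, note that the left side increases with $k$, and that at $k=\eta^5m/L$ it is at most $\eta^5m(2+6\log(1/\eta))$.

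We drop the subscript from $\tn\cdot_\theta$ and write $U=\{u:\|u\|_2\le1,\ \|u\|_\infty\le\theta\}$. Testing with $u=v/\|v\|_2$ when $\|v\|_\infty\le\theta\|v\|_2$ shows that, for every $v$,
\begin{equation}\label{eq:norm}
\|v\|_2-\|v\|_\infty/\theta\ \le\ \tn v\ \le\ \min\{\|v\|_2,\ \theta\|v\|_1\}.
\end{equation}
Fix an $\eta$-net $\cU\subset U$ for the norm whose unit ball is $U$. By the volume bound we may take $|\cU|\le(3/\eta)^m$, and then
\begin{equation}\label{eq:net}
(1-\eta)\tn v\ \le\ \max_{u\in\cU}\langle u,v\rangle\ \le\ \tn v .
\end{equation}

\section{Overview of proof of main theorem}\label{sec:overview}

Chaining loses constants, so an exact constant has to come from a comparison with the Gaussian model. The natural tool is Lindeberg's method for a smoothed minimax \cite{Cha06}. It was used for dimension reduction in \cite{OT18} and for sparse models in \cite{KoM11,DMS17}. Two things prevent its direct use. The large coordinates of $x$ produce an image that is far from Gaussian. Also, a fine net of $T$ may have far more than $e^{O(m)}$ points, and then the smoothing is too costly.

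We therefore write each $x\in T$ as
$$x=h+p+z,$$
where $h$ is $k$-sparse, $p$ is flat and ranges over $e^{O_\eps(m)}$ values, and $z$ ranges over a set of small diameter.

For $h$ we expose the pieces of $\Phi$ one at a time, and freeze a row as soon as its value becomes large. This keeps all martingale increments small, and it splits $\Phi h$ into a bounded vector of the correct length and a remainder that is small in $\ell_1$ (Section~\ref{sec:sparse}). For $z$ we may take a union bound over the dual vectors $u$, since the diameter is small. We then compare $\Phi^*u$ with a Gaussian vector, one coordinate at a time (Section~\ref{sec:small}). For $p$, Lindeberg's method applies, because both $p$ and the dual vectors have small coordinates (Section~\ref{sec:flat}).

Both $p$ and $z$ may carry a constant share of the width of $T$, so their errors must add up to $g(T)/\sqrt m$ without loss. To arrange this, we include the width of each small set as an offset in the Gaussian comparison for $p$. The partition of $T$ that makes this possible is taken from the work of De, Nadimpalli, O'Donnell and Servedio \cite{DNOS24} on sparsifying Gaussian processes.

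\section{The case of sparse vectors}\label{sec:sparse}

Let $\Sigma=\{x\in\R^n:\ \|x\|_0\le k,\ \|x\|_2\le1,\ \|x\|_\infty\le\alpha\}$. A \emph{grid vector} is a vector $x\in\Sigma$, together with disjoint sets $J_0,\dots,J_I\subset[n]$, such that
\begin{itemize}
\item $|J_0\cup\dots\cup J_i|=k_i$ for each $i$, and $x$ is supported on $J=\bigcup_iJ_i$;
\item for $j\in J_i$, the entry $x_j$ is a multiple of $\eta/\sqrt k$ and $|x_j|\le\sqrt{2/k_i}$.
\end{itemize}
Given $x\in\Sigma$, sort its coordinates by decreasing magnitude and round them toward zero. This produces a grid vector $\tilde x$ with
\begin{equation}\label{eq:round}
x-\tilde x\in\eta\Sigma .
\end{equation}
The number of possibilities for $J_0,\dots,J_i$ and the entries on these sets is at most
\begin{equation}\label{eq:count}
\prod_{r\le i}\binom n{|J_r|}\Big(\frac3\eta\sqrt{\frac{2k}{k_r}}\Big)^{|J_r|}\le\exp\Big(Ck_i\log\frac{en}{\eta k_i}\Big).
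\end{equation}
In particular, by \eqref{eq:k} there are at most $\exp(C\eta^4m)$ grid vectors.

\begin{lemma}\label{lem:sparse}
To each grid vector $x$ one can assign $y(x)\in\R^m$, depending only on the columns of $\Phi$ indexed by $J$, so that the following holds on an event $\cE$ of probability at least $1-e^{-3\sqrt m}$. For every grid vector $x$,
\begin{equation}\label{eq:y}
\|y(x)\|_\infty\le2\eta\theta,\qquad\big|\|y(x)\|_2-\|x\|_2\big|\lesssim\eta,\qquad\tn{\Phi x-y(x)}\lesssim\eta .
\end{equation}
Moreover, on $\cE$ we have $\sup_{x\in\Sigma}\tn{\Phi x}\le2$.
\end{lemma}

\begin{proof}
Fix a grid vector $x$ and start with $y=w=0$. Process the columns in $J_0$, then those in $J_1$, and so on, in increasing order within each set. Call a row $\rho$ \emph{frozen} if $|y_\rho|>\eta\theta$. To process column $j$, take $l=1,\dots,s$ in turn. If the row of $Z_{jl}$ is not frozen, add $x_jZ_{jl}$ to $y$. Otherwise \emph{discard} the piece, by adding $x_jZ_{jl}$ to $w$. If $\|y\|_2^2>2$ at the start of a column, abort. Let $y(x)$ be the final value of $y$.

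By \eqref{eq:par}, $\|y\|_\infty\le\eta\theta+\alpha/\sqrt s\le2\eta\theta$ at all times. If we do not abort, then $\Phi x=y+w$ at the end. At the start of each processed column, the number of frozen rows is at most
$$D=\frac2{\eta^2\theta^2}\le\frac{2m}{\eta^2R}.$$
The pieces of one column lie in different blocks. So when $Z_{jl}$ is exposed, block $l$ is still as it was at the start of column $j$. Number the frozen rows in the order in which they freeze.

We consider three sums over the pieces of the columns in $J_i$, each stopped if we abort. The variance bounds below follow from \eqref{eq:piece}.

\smallskip
(a) Let $M_i$ be the sum of $\langle y,x_jZ_{jl}\rangle$ over the pieces that are not discarded, with $y$ taken just before the piece is added. This is a martingale with increments at most $b\sqrt{2/k_i}$ and total conditional variance at most $2/m$.

(b) For $\tau\in\{-1,1\}^{\lfloor D\rfloor}$, let $W_i(\tau)$ be the sum over discarded pieces of $\theta\tau_r$ times the non-zero entry of $x_jZ_{jl}$, where $r$ is the number of the frozen row that is hit. This is a martingale with increments at most $b\sqrt{2/k_i}$ and total conditional variance at most $\theta^2D/m=2/(\eta^2m)$.

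(c) Let $\Delta_i$ be the sum of $x_j^2/s$ over discarded pieces. Its increments lie in $[0,2/(k_is)]$, and their conditional means add up to at most $\|x_{J_i}\|_2^2D/m$.

\smallskip
These sums depend on $x$ only through the data counted in \eqref{eq:count}. For a large absolute constant $C$ put
$$t_i=Ck_i\log\frac{en}{\eta k_i}+\frac{Cm}{\eta^2R}.$$
Apply Freedman's inequality \eqref{eq:freedman} with $t=t_i$, and take a union bound over $i$, over those data, and over $\tau$. Since $m/R\ge\sqrt m$, we obtain an event $\cE$ of probability at least $1-e^{-3\sqrt m}$ on which, for all grid vectors and at all times,
\begin{gather*}
|M_i|\lesssim\sqrt{\frac{t_i}m}+\frac{bt_i}{\sqrt{k_i}},\qquad|W_i(\tau)|\lesssim\frac1\eta\sqrt{\frac{t_i}m}+\frac{bt_i}{\sqrt{k_i}},\\
\Delta_i\lesssim\frac{\|x_{J_i}\|_2^2D}m+\frac{t_i}{k_is}.
\end{gather*}
The $k_i$ grow geometrically. Hence \eqref{eq:par} and \eqref{eq:k} give, for $\Lambda$ large,
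\begin{align*}
\sum_i\sqrt{\frac{t_i}m}&\lesssim\eta^2+\frac{\log R}{\eta\sqrt R}\lesssim\eta^2,\\
\sum_i\frac{bt_i}{\sqrt{k_i}}&\lesssim b\Big(\frac{\eta^4m}{\sqrt k}+\frac{\alpha m}{\eta^2R}\Big)\lesssim\frac{b\sqrt{mL}}{\eta^2}\le\eta^2 .
\end{align*}
Also $1/(s\sqrt{k_i})\le\alpha/s\le b$ and $D/m\le\eta^2$, so $\sum_i\Delta_i\lesssim\eta^2$.

At all times $\|y\|_2^2\le1+2\sum_i|M_i|\le1+C\eta^2$, so on $\cE$ we never abort. At the end,
$$\|y\|_2^2=\|x\|_2^2-\sum_i\Delta_i+2\sum_iM_i,\qquad\theta\|w\|_1=\max_\tau\sum_iW_i(\tau)\lesssim\eta .$$
With \eqref{eq:norm} this proves \eqref{eq:y}.

Finally, let $S=\sup_{x\in\Sigma}\tn{\Phi x}$. By \eqref{eq:round} and \eqref{eq:y} we have $S\le1+C\eta+\eta S$, and so $S\le2$.
\end{proof}

\section{The case of small diameter}\label{sec:small}

\begin{lemma}\label{lem:small}
Let $Y\subset\R^n$ be finite with $0\in Y$. Suppose that $\|z\|_2\le\delta\le\eta^2$ and $\|z\|_\infty\le\eta^2\alpha$ for all $z\in Y$, and let $t\ge1$. Outside an event of probability $e^{-t}$, the event $\cE$ implies
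$$\max_{z\in Y}\tn{\Phi z}\le(1+C\eta)\frac{g(Y)}{\sqrt m}+C\delta\sqrt{\frac tm}+C\eta .$$
\end{lemma}

\begin{proof}
Fix $u\in\cU$. Let $\xi=\sqrt m\,\Phi^*u$ and $\nu=2\sqrt{m/k}$, and put $\bar\xi_j=\xi_j\mathbf 1\{|\xi_j|\le\nu\}$.

On $\cE$, fewer than $k$ coordinates of $\xi$ exceed $\nu$ in absolute value. Otherwise a vector $x\in\Sigma$ with $k$ entries $\pm k^{-1/2}$ would satisfy $\langle u,\Phi x\rangle>2$. The restriction of any $z\in Y$ to these coordinates therefore lies in $\eta^2\Sigma$, and on $\cE$
\begin{equation}\label{eq:trunc}
\langle u,\Phi z\rangle\le\langle\bar\xi,z\rangle/\sqrt m+2\eta^2 .
\end{equation}

The variables $\bar\xi_j$ are independent and symmetric. We claim that
\begin{equation}\label{eq:dom}
\bP(|\bar\xi_j|>a)\le\bP\big((1+\eta)|\gamma_1|+\eta>a\big)\qquad(a\ge0).
\end{equation}
This is clear if $a\le\eta$ or $a\ge\nu$. By \eqref{eq:piece}, $\xi_j$ is a sum of independent symmetric terms, each bounded by $b\sqrt m\le1/\Lambda$, with total variance at most $1$. By \eqref{eq:k} we have $\nu b\sqrt m\le3/(\Lambda\eta^{5/2})\le\eta$. So for $a<\nu$, Bernstein's inequality gives
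$$\bP(|\xi_j|>a)\le2\exp\Big(-\frac{a^2}{2(1+\eta)}\Big).$$
The right side is at most $\bP((1+\eta)|\gamma_1|>a)$ once $a$ exceeds some $a_0=a_0(\eta)$. For $\eta<a\le a_0$, Lindeberg's estimate \eqref{eq:clt} with a smoothed indicator function gives
$$\bP(|\xi_j|>a)\le\bP(|\gamma_1|>a-\eta/2)+\frac C{\eta^3\Lambda}\le\bP(|\gamma_1|>a-\eta),$$
provided $\Lambda$ is large in terms of $\eta$. This proves \eqref{eq:dom}.

Let $F:\R^n\to\R_+$ be convex, and let $\sgn\gamma$ be the vector of signs of $\gamma$. By \eqref{eq:dom} we can couple the variables so that $|\bar\xi_j|\le(1+\eta)|\gamma_j|+\eta$, with common signs that are independent of the magnitudes. The contraction principle \eqref{eq:contr} then gives
$$\E F(\bar\xi)\le\E F\big((1+\eta)\gamma+\eta\sgn\gamma\big).$$
Put $\kappa=1+\eta+\eta\sqrt{\pi/2}$. The argument on the right is a convex combination of $\kappa\gamma$ and $\E[\kappa\gamma\mid\sgn\gamma]$. By Jensen's inequality, $\E F(\bar\xi)\le\E F(\kappa\gamma)$.

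Take $F(v)=\exp(\lambda\max_{z\in Y}\langle v,z\rangle)$ and use \eqref{eq:conc}. Markov's inequality yields, for every $t'>0$,
$$\bP\Big(\max_{z\in Y}\langle\bar\xi,z\rangle>\kappa\big(g(Y)+\delta\sqrt{2t'}\big)\Big)\le e^{-t'} .$$
Choose $t'=t+m\log(3/\eta)$ and take a union bound over $u\in\cU$. The lemma follows from \eqref{eq:trunc} and \eqref{eq:net}, since $\delta\sqrt{\log(3/\eta)}\lesssim\eta$.
\end{proof}

\section{The flat case}\label{sec:flat}

In this section $K\ge1$ is a number depending only on $\eta$. It is specified in Section~\ref{sec:main}, and $\Lambda$ is chosen after it.

\begin{lemma}\label{lem:flat}
Let $\cP$ be a family of at most $e^{Km}$ pairs $(p,c)\in\R^n\times\R_+$ with $\|p\|_2\le1$ and $\|p\|_\infty\le k^{-1/2}$. Assume that
$$\Gamma:=\E\max_{(p,c)\in\cP}\Big(\frac{\langle\gamma,p\rangle}{\sqrt m}+c\Big)\le2 .$$
Fix $y\in\R^m$ with $\|y\|_2\le2$ and $\|y\|_\infty\le2\eta\theta$, and put $d_p=(\|y\|_2^2+\|p\|_2^2)^{1/2}$. With probability at least $1-2e^{-\eta^2m}$, every $(p,c)\in\cP$ satisfies
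$$\big|\,\tn{y+\Phi p}-d_p\big|\le\Gamma-c+C\eta .$$
\end{lemma}

\begin{proof}
Fix one of the two signs $\pm$. For $M\in\R^{m\times n}$ define
$$F(M)=\max_{(p,c)\in\cP}\Big\{c\pm\Big(\max_{u\in\cU}\langle u,y+Mp\rangle-d_p\Big)\Big\}.$$
By \eqref{eq:net} it suffices to show that $F(\Phi)\le\Gamma+C\eta$ with probability at least $1-e^{-\eta^2m}$. Put $\lambda=\eta m$, and let $G$ have independent $N(0,1/m)$ entries.

\smallskip
\emph{Step 1: the Gaussian model.} For $0\le\sigma\le1$ let $v_\sigma=y+\sigma\gamma'/\sqrt m$. Lemma~\ref{lem:comp} and the bound $\|u\|_2\le1$ give
\begin{align}\label{eq:gauss}
\E F(G)\le{}&\frac1{\sqrt m}+\E\max_{(p,c)}\Big(c+\frac{\langle\gamma,p\rangle_+}{\sqrt m}\Big)\notag\\
&+\E\sup_\sigma\Big|\max_{u\in\cU}\langle u,v_\sigma\rangle-\sqrt{\|y\|_2^2+\sigma^2}\Big| .
\end{align}
The maximum that defines $\Gamma$ has variance at most $1/m$, and every $c$ is at most $\Gamma$. Hence the second term is at most $\Gamma+m^{-1/2}$.

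For the third term, expanding $\|v_\sigma\|_2^2$ shows that
$$\E\sup_\sigma\Big|\|v_\sigma\|_2-\sqrt{\|y\|_2^2+\sigma^2}\Big|\lesssim m^{-1/4}\le\eta .$$
Let $\gamma''$ be the part of $\gamma'$ on the coordinates where $|\gamma'_\rho|>\eta\Lambda$. For large $\Lambda$ we have $\E\|\gamma''\|_2\le\eta\sqrt m$. Since $\theta\sqrt m\ge\Lambda$, the entries of $v_\sigma-\sigma\gamma''/\sqrt m$ are at most $3\eta\theta$. By \eqref{eq:norm},
$$\|v_\sigma\|_2-3\eta-2\|\gamma''\|_2/\sqrt m\le\tn{v_\sigma}\le\|v_\sigma\|_2 .$$
Together with \eqref{eq:net}, this bounds the third term of \eqref{eq:gauss} by $C\eta$. The function $F$ is $1$-Lipschitz for the Frobenius norm, so \eqref{eq:conc} gives
\begin{equation}\label{eq:mgf}
\E e^{\lambda F(G)}\le e^{\lambda(\Gamma+C\eta)} .
\end{equation}

\emph{Step 2: smoothing.} We write $p$ for the pair $(p,c)$. Put $\beta=(K+\log(3/\eta))m/\eta\ge\lambda$, and define the following functions of $M$:
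\begin{gather*}
\psi_{p,u}=c\pm(\langle u,y+Mp\rangle-d_p),\qquad f_p=\pm\frac1\beta\log\sum_{u\in\cU}e^{\pm\beta\psi_{p,u}},\\
f=\frac1\beta\log\sum_pe^{\beta f_p},\qquad\Xi=e^{\lambda f}.
\end{gather*}
Then $|f-F|\le\beta^{-1}\log(|\cP||\cU|)\le\eta$. Let $\mu_M$ be the probability measure on $\cP\times\cU$ with marginal $e^{\beta(f_p-f)}$ on $\cP$ and conditional law $e^{\pm\beta(\psi_{p,u}-f_p)}$ on $\cU$. For a matrix $V$ set
$$[V]=\max_{p,u}|\langle u,Vp\rangle|,\qquad Q_M(V)=\sum_{p,u}\mu_M(p,u)\langle u,Vp\rangle^2 .$$

We need two facts. First, if $\beta[V]\le1$, then replacing $M$ by $M+V$ changes each of $\psi_{p,u}$, $f_p$ and $f$ by at most $1/\beta$. So it changes $\Xi$ and $\mu_M$ by at most a constant factor. We refer to this as \emph{stability}. Second,
\begin{equation}\label{eq:third}
|\partial_V^2\partial_{V'}\Xi(M)|\lesssim\lambda\beta^2[V']\,Q_M(V)\,\Xi(M).
\end{equation}
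To see this, let $q_p^2$ be the conditional mean of $\langle u,Vp\rangle^2$ given $p$. Up to sign and powers of $\beta$, the derivatives of $f_p$ are conditional cumulants. Therefore
\begin{gather*}
|\partial_Vf_p|\le q_p,\qquad|\partial_{V'}f_p|\le[V'],\qquad|\partial_V^2f_p|\le\beta q_p^2,\\
|\partial_V\partial_{V'}f_p|\le\beta q_p[V'],\qquad|\partial_V^2\partial_{V'}f_p|\le2\beta^2q_p^2[V'].
\end{gather*}
Now differentiate $f$ and apply Cauchy--Schwarz in $p$. The same five bounds hold for $f$ up to constants, with $Q_M(V)^{1/2}$ in place of $q_p$. Since $\lambda\le\beta$, the chain rule gives \eqref{eq:third}.

\smallskip
\emph{Step 3: interpolation.} Let $V_{jl}=Z_{jl}e_j^*$, so that $\Phi=\sum_{j,l}V_{jl}$, and let $V'_{jl}$ be an independent copy of $V_{jl}$. By \eqref{eq:piece} and \eqref{eq:k}, for every fixed $M$,
\begin{equation}\label{eq:omega}
[V_{jl}]\le\omega:=\frac b{\sqrt k}\le\frac2{\Lambda\eta^{5/2}m},\qquad\sum_{j,l}\E Q_M(V'_{jl})\le\frac1m .
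\end{equation}
For $\Lambda$ large we have $\beta^2\omega/m\le\eta$, and in particular $\beta\omega\le1$.

Let $M_t=\sqrt t\,\Phi+\sqrt{1-t}\,G$, with $G$ independent of $\Phi$. The matrices $\Phi$ and $G$ have the same covariance, so Gaussian integration by parts gives, for $0<t<1$,
$$\frac d{dt}\E\,\Xi(M_t)=\frac12\sum_{j,l}\Big\{\frac1{\sqrt t}\E\,\partial_{V_{jl}}\Xi(M_t)-\E\,\partial^2_{V'_{jl}}\Xi(M_t)\Big\}.$$
Fix $j,l$, drop them from the notation, and expand both terms around $M^\circ=M_t-\sqrt t\,V$. This matrix is independent of $V$ and $V'$. Thus $\E\,\partial_V\Xi(M^\circ)=0$ and $\E\,\partial_V^2\Xi(M^\circ)=\E\,\partial_{V'}^2\Xi(M^\circ)$. Only the third derivatives $\partial_V^3\Xi$ and $\partial_{V'}^2\partial_V\Xi$ remain, at points between $M^\circ$ and $M_t$. By \eqref{eq:third} and stability, the expression in braces is bounded in absolute value by a constant times
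\begin{align*}
\lambda\beta^2\omega\,\E\big[\Xi(M^\circ)\big(Q_{M^\circ}(V)+Q_{M^\circ}(V')\big)\big]&=2\lambda\beta^2\omega\,\E\big[\Xi(M^\circ)Q_{M^\circ}(V')\big]\\
&\lesssim\lambda\beta^2\omega\,\E\big[\Xi(M_t)Q_{M_t}(V')\big].
\end{align*}
Summing over $j,l$ and using \eqref{eq:omega}, we get
$$\Big|\frac d{dt}\log\E\,\Xi(M_t)\Big|\lesssim\frac{\lambda\beta^2\omega}m\le\lambda\eta .$$
Combined with $|f-F|\le\eta$ and \eqref{eq:mgf}, this gives $\E e^{\lambda F(\Phi)}\le e^{\lambda(\Gamma+C\eta)}$. By Markov's inequality, $F(\Phi)>\Gamma+(C+1)\eta$ has probability at most $e^{-\lambda\eta}=e^{-\eta^2m}$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

We may assume that $T$ is finite. The general case follows by exhausting a countable dense subset of $T$ by finite sets. The next lemma is a version of the stopping rule of \cite{DNOS24}.

\begin{lemma}\label{lem:part}
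There is a partition $\cA$ of $T$ into at most $e^{Km}$ cells, with $K=2^{C/\eta^2}$, and there are numbers $t_A\ge m$ for $A\in\cA$, such that
\begin{equation}\label{eq:cells}
\sum_{A\in\cA}e^{-t_A}\le e^{-m},\qquad\diam A\le\eta^2,\qquad\sqrt{t_A}\,\diam A\le2\eta^2\sqrt m .
\end{equation}
Moreover, for any points $\pi_A\in A$,
\begin{equation}\label{eq:add}
\E\max_{A\in\cA}\big(\langle\gamma,\pi_A\rangle+g(A)\big)\le g(T)+C\eta\sqrt m .
\end{equation}
\end{lemma}

\begin{proof}
Let $(\cA_r)$ be the partitions of Lemma~\ref{lem:mm}, and choose $r_0$ with $m\le2^{r_0}<2m$. For $x\in T$, let $r(x)$ be the first $r\ge r_0$ with $2^{r/2}\diam A_r(x)\le\eta^2\sqrt m$. Since $g(T)\le\sqrt m$, we have $r(x)\le r_0+C/\eta^2$. The partitions are nested, so the cells $A_{r(x)}(x)$ form a partition $\cA$ of the stated size. Give a cell selected at level $r$ the number $t_A=3\cdot2^r$. Then \eqref{eq:cells} holds, because $\sum_{r\ge r_0}2^{2^r}e^{-3\cdot2^r}\le e^{-m}$.

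Let $S_A=\max_{x\in A}\langle\gamma,x-\pi_A\rangle$, which has mean $g(A)$. By \eqref{eq:conc} and a union bound, with probability at least $1-e^{-t}$ all cells satisfy
$$g(A)-S_A\le\sqrt{2(t_A+t)}\,\diam A\lesssim\eta^2(\sqrt m+\sqrt t).$$
Hence $\E\max_A(g(A)-S_A)\lesssim\eta^2\sqrt m$. Since $\E\max_A(\langle\gamma,\pi_A\rangle+S_A)=g(T)$, we obtain \eqref{eq:add}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\pi_A\in A$, and put $c_A=g(A)/\sqrt m\in[0,1]$. Write $\pi_A=h_A+p_A$, where $h_A$ is the restriction of $\pi_A$ to its $k$ largest coordinates. Then $h_A\in\Sigma$ and $\|p_A\|_\infty\le k^{-1/2}$. Let $\tilde h_A$ be the grid vector obtained from $h_A$, with $J$ equal to that set of $k$ coordinates.

Fix a grid vector $h$, and let $\cP_h$ be the family of pairs $(p_A,c_A)$ with $\tilde h_A=h$. For all these cells, $p_A$ is the restriction of $\pi_A$ to the complement of the same set $J$. Integrate out $(\gamma_j)_{j\in J}$ by Jensen's inequality and use \eqref{eq:add}. This gives
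$$\E\max_{(p,c)\in\cP_h}\Big(\frac{\langle\gamma,p\rangle}{\sqrt m}+c\Big)\le\frac{g(T)}{\sqrt m}+C\eta\le2 .$$
The vector $y(h)$ depends only on the columns in $J$, and the vectors $\Phi p_A$ depend only on the other columns. We may therefore condition on the columns in $J$ and apply Lemma~\ref{lem:flat} to $\cP_h$ whenever $\|y(h)\|_2\le2$, which is the case on $\cE$. Take a union bound over the at most $\exp(C\eta^4m)$ grid vectors. Outside an event of probability $2e^{-\eta^2m/2}$, the event $\cE$ implies that for all $A$
$$\Big|\,\tn{y(\tilde h_A)+\Phi p_A}-\big(\|y(\tilde h_A)\|_2^2+\|p_A\|_2^2\big)^{1/2}\Big|\le\frac{g(T)}{\sqrt m}-c_A+C\eta .$$
By \eqref{eq:round} and Lemma~\ref{lem:sparse}, on $\cE$ we have $\tn{\Phi h_A-y(\tilde h_A)}\lesssim\eta$ and $\big|\|y(\tilde h_A)\|_2-\|h_A\|_2\big|\lesssim\eta$. Since $\|h_A\|_2^2+\|p_A\|_2^2=1$, it follows that
\begin{equation}\label{eq:centre}
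\big|\,\tn{\Phi\pi_A}-1\big|\le\frac{g(T)}{\sqrt m}-c_A+C\eta .
\end{equation}

Next, every $z\in A-\pi_A$ satisfies $\|z\|_\infty\le\min\{\eta^2,2\alpha(T)\}\le\eta^2\alpha$. Apply Lemma~\ref{lem:small} to $Y=A-\pi_A$, with $\delta=\diam A$ and $t=t_A$. By \eqref{eq:cells}, outside an event of probability $e^{-m}$, the event $\cE$ implies that for all $A$
\begin{equation}\label{eq:cell}
\max_{x\in A}\tn{\Phi(x-\pi_A)}\le c_A+C\eta .
\end{equation}

When we add \eqref{eq:centre} and \eqref{eq:cell}, the offsets $c_A$ cancel. This gives \eqref{eq:two}, as $C\eta\le\eps$. The failure probability is at most $e^{-3\sqrt m}+2e^{-\eta^2m/2}+e^{-m}$, which is below $e^{-\sqrt m}$ because $m\ge\Lambda^4$.
\end{proof}

\section{Optimality of the sparsity}\label{sec:lower}

The idea is to cancel the image of a fixed vector by averaging columns that happen to overlap it. Guruswami, Manohar and Mosheiff \cite{GMM22} used a local cancellation of this kind to find almost sparse vectors in the kernels of sparse biregular matrices. To gain the factor $\sqrt L$, we select columns whose overlap is a large deviation.

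\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The parameters of Section~\ref{sec:prelim} are no longer in force. Put $\eta=\eps^2/1000$. Let $R\ge2$ be large in terms of $\eps$, and let $c=c(\eps)$ be small in terms of $\eta$ and $R$. Let $q=\alpha^{-2}$ and $v=\alpha(e_1+\dots+e_q)$. The hypotheses give $q/B=s/(\alpha^2m)\le c$.

\smallskip
\emph{Marked rows.} A piece of one of the first $q$ columns shares its row with another such piece with probability at most $q/B\le c$. By Markov's inequality, with probability at least $0.99$ at most an $\eta^2$ fraction of these pieces share a row. In that case we can select $s'=\lceil(1-\eta)s\rceil$ blocks, and in each of them $q'=\lceil(1-\eta)q\rceil$ rows that contain exactly one such piece. We make the selection without looking at the signs, and call these rows \emph{marked}.

Let $u$ be the restriction of $\Phi v$ to the marked rows. Its entries there are $\pm\alpha/\sqrt s$. The mean of $\|\Phi v-u\|_2^2$ over the signs is $1-s'q'/(sq)\le2\eta$. Hence $\|\Phi v-u\|_2^2\le200\eta$ with conditional probability at least $0.99$. From now on we condition on the first $q$ columns.

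\smallskip
\emph{Aligned columns.} Let $\mu=s'q'/B$ and $r=\lceil R\mu\rceil$. Then $\mu\le s^2/(\alpha^2m)\le c^2L$. Also $\mu\le cs'$, so $r\le s'$. Call a column $j>q$ \emph{aligned} if it meets exactly $r$ marked rows and agrees in sign with $u$ on all of them. This has probability
$$p=\binom{s'}r\Big(\frac{q'}{2B}\Big)^r\Big(1-\frac{q'}B\Big)^{s'-r}\ge\Big(\frac\mu{2r}\Big)^re^{-2\mu}.$$
By symmetry, an aligned column has conditional mean $u/\chi$, where $\chi=\alpha s'q'/r$. Note that $q/4\le\chi^2\le\mu m/r^2$. Put
$$k=\lceil\chi^2/\eta\rceil,\qquad n'=q+\lceil200k/p\rceil .$$
Then $q\le k\le2\mu m/(\eta r^2)$ and $n'\lesssim k/p$. None of these numbers is random.

We check that $n'\le n$. If $R\mu\le1$, then $r=1$ and $p\gtrsim\mu$, so $n'\lesssim m/\eta$. If $R\mu>1$, then $r\le2R\mu$ and $k\le m/\eta$. In this case, for small $c$,
$$1/p\le\exp\big(2R\mu\log(4R)+2\mu\big)\le e^{L/2},$$
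so $n'\lesssim\sqrt{mn}/\eta$. In both cases $n'\le n$, because $m\le cn$.

\smallskip
\emph{The set.} Let $T$ consist of the $2k$-sparse unit vectors that are supported in $[n']$ and have entries bounded by $\alpha$. The standard bound for the width of sparse vectors gives
$$g^2(T)\lesssim k\log\frac{en'}{2k}\lesssim\frac{\mu m}{\eta r^2}\Big(r\log\frac{2r}\mu+2\mu+1\Big)\lesssim\frac m\eta\cdot\frac{\log R}R .$$
So $g(T)\le\eps\sqrt m$ if $R$ is large.

By Chebyshev's inequality, with probability at least $0.99$ at least $k$ of the columns $q+1,\dots,n'$ are aligned. Let $J$ index the first $k$ of them, and set
$$x=v-\frac\chi k\sum_{j\in J}e_j .$$
Then $\|x\|_2\ge1$ and $\chi/k\le\eta/\chi\le\alpha$, so $x/\|x\|_2\in T$. Given $J$, these columns are independent unit vectors with mean $u/\chi$. Therefore
$$\E\Big\|u-\frac\chi k\sum_{j\in J}\Phi e_j\Big\|_2^2\le\frac{\chi^2}k\le\eta .$$
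One more use of Markov's inequality shows that, with overall probability at least $0.96$, we have $\|\Phi x\|_2\le\sqrt{200\eta}+\sqrt{100\eta}\le\eps$.
\end{proof}

\section{Example applications of main theorem}\label{sec:apps}

In this section we use only that $\alpha(T)\le1$. Since $s\le m$, the condition $s\ge\sqrt{mL}$ forces $L\le\sqrt{mL}$. So, after enlarging $C(\eps)$, we may replace \eqref{eq:s} by $s\ge C(\eps)\sqrt{mL}$.

\subsection{Convex recovery}
Let $f:\R^n\to\R$ be convex and let $x_0\in\R^n$. Let $T$ be the set of unit vectors $v$ with $f(x_0+tv)\le f(x_0)$ for some $t>0$.

\begin{corollary}
Suppose that $\lambda:=1-g(T)/\sqrt m-\eps>0$ and $s\ge C(\eps)\sqrt{mL}$. With probability at least $1-e^{-\sqrt m}$ the following holds for all $\tau\ge0$ and all $y$ with $\|y-\Phi x_0\|_2\le\tau$. Every minimizer $\hat x$ of $f(x)$ subject to $\|y-\Phi x\|_2\le\tau$ satisfies
$$\|\hat x-x_0\|_2\le2\tau/\lambda .$$
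\end{corollary}

\begin{proof}
We argue as in \cite{CRPW12}. The vector $\hat x-x_0$ is zero or a positive multiple of an element of $T$, and $\|\Phi(\hat x-x_0)\|_2\le2\tau$. Now apply \eqref{eq:escape}.
\end{proof}

\subsection{Compressible vectors}
The set $T=\{x\in S^{n-1}:\|x\|_1\le\sqrt k\}$ satisfies $g^2(T)\lesssim k\log(en/k)$. Take $m\le n$ to be a large constant multiple of $k\log(en/k)$, and suppose that $s\ge C\sqrt k\log(en/k)$. Then \eqref{eq:escape} with $\eps=1/4$ shows that $\|\Phi x\|_2\ge1/2$ on $T$. Hence, with probability at least $1-e^{-\sqrt m}$,
$$\|x\|_2\le\max\big\{2\|\Phi x\|_2,\ \|x\|_1/\sqrt k\big\}\qquad\text{for all }x\in\R^n .$$

\subsection{Constrained least squares}
Let $A\in\R^{n\times d}$ and $y\in\R^n$, and let $\cC\subset\R^d$ be closed and convex. Let $x_*$ minimize $\|Ax-y\|_2$ over $\cC$, and let $\hat x$ minimize $\|\Phi(Ax-y)\|_2$ over $\cC$. Let $T$ be the set of unit vectors in the image under $A$ of the tangent cone of $\cC$ at $x_*$. This application uses both sides of \eqref{eq:two}.

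\begin{corollary}
If $m\ge C\eps^{-2}g^2(T)$ and $s\ge C(\eps)\sqrt{mL}\,\log(2m)$, then with probability at least $1-1/m$,
$$\|A\hat x-y\|_2\le(1+\eps)\|Ax_*-y\|_2 .$$
\end{corollary}

\begin{proof}
We may assume that $\eps$ is small, and we prove the bound with $C\eps$ in place of $\eps$. Note that $m\ge s\ge C(\eps)$. Let $u$ be a unit vector in the direction of $Ax_*-y$, chosen arbitrarily if this residual is zero. By \cite[Lemma 1]{PW15}, in the form stated in \cite{BDN15},
$$\|A\hat x-y\|_2\le(1+Z_2/Z_1)\|Ax_*-y\|_2,$$
where $Z_1=\inf_{v\in T}\|\Phi v\|_2^2$ and $Z_2=\sup_{v\in T}|\langle\Phi u,\Phi v\rangle-\langle u,v\rangle|$. Inequality \eqref{eq:escape} gives $Z_1\ge1/2$. It remains to show that $Z_2\lesssim\eps$.

Let $T'$ consist of $u$ and the normalizations of the vectors $u\pm\eps v$ for $v\in T$. Then $g(T')\lesssim1+\eps g(T)\lesssim\eps^2\sqrt m$. Theorem~\ref{thm:main}, with accuracy $\eps^2$, gives $\big|\tn{\Phi x}-1\big|\lesssim\eps^2$ on $T'$.

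Each entry of $\sqrt s\,\Phi u$ is a sum of independent symmetric terms bounded by $1$, with total variance at most $1$. Also $\theta\sqrt s=s/(\Lambda\sqrt{mL})$ is at least a large multiple of $\log(2m)$. By Bernstein's inequality, $\|\Phi u\|_\infty\le\theta/2$ with probability at least $1-1/(2m)$. Since $\|\Phi u\|_2\ge1/2$, the vector $\hat u=\Phi u/\|\Phi u\|_2$ then lies in $U$, and $\|\Phi u\|_2=\tn{\Phi u}=1+O(\eps^2)$. For $v\in T$ we obtain
$$\|\Phi u\|_2\pm\eps\langle\hat u,\Phi v\rangle\le\tn{\Phi(u\pm\eps v)}\le1\pm\eps\langle u,v\rangle+C\eps^2 .$$
Thus $|\langle\hat u,\Phi v\rangle-\langle u,v\rangle|\lesssim\eps$, and so $Z_2\lesssim\eps$. The total failure probability is at most $2e^{-\sqrt m}+1/(2m)\le1/m$.
\end{proof}

\section{Discussion}\label{sec:disc}

We have determined the order of the sparsity at which the SJLT acquires Gordon's escape theorem, as a function of $m$, $n$ and $\alpha(T)$. Several questions are left open.

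First, the error in Theorem~\ref{thm:main} is additive, and our constant $C(\eps)$ is exponential in $\eps^{-2}$ because of the size of the partition in Lemma~\ref{lem:part}. We do not know whether a polynomial dependence is possible.

Second, the threshold is a worst case over sets with a given $\alpha(T)$. Particular sets, such as subspaces, need much less \cite{Tro26,Hei26}. One would like a parameter that gives the threshold for each individual $T$, in the spirit of \cite{BDN15}.

Third, we prove only the success side of the phase transition. For a convex cone with $g^2(T)\ge(1+\eps)m$ the Gaussian kernel meets the cone \cite{ALMT14}, and we have not shown the same for the SJLT.

Finally, both of our theorems concern the block form of the SJLT. In particular, Theorem~\ref{thm:lower} does not rule out that another sparse ensemble does better. The biregular ensemble suggested by Sodin (see \cite{BDN15}) is a natural one to examine.

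\appendix
\section{Tools from probability theory}\label{sec:tools}

Let $(M_r)$ be a martingale with $M_0=0$, whose increments are bounded by $b$ and whose conditional variances almost surely sum to at most $v$. Freedman's inequality \cite{Fre75} states that
$$\bP\big(\max_r|M_r|>a\big)\le2\exp\Big(-\frac{a^2}{2(v+ab/3)}\Big).$$
For independent increments this is Bernstein's inequality. It implies
\begin{equation}\label{eq:freedman}
\bP\big(\max_r|M_r|>\sqrt{2vt}+bt\big)\le2e^{-t}.
\end{equation}

Let $S$ be a sum of independent centered variables bounded by $b$, with total variance $v$. Lindeberg's replacement argument gives, for every $\varphi\in C^3(\R)$,
\begin{equation}\label{eq:clt}
|\E\varphi(S)-\E\varphi(\sqrt v\,\gamma_1)|\lesssim bv\|\varphi'''\|_\infty .
\end{equation}

The next two facts can be found in \cite{LT91}. If $F$ is $\delta$-Lipschitz on Euclidean space, then for all real $\lambda$,
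\begin{equation}\label{eq:conc}
\E e^{\lambda(F(\gamma)-\E F(\gamma))}\le e^{\lambda^2\delta^2/2}.
\end{equation}
If $F$ is convex, the $\sigma_j$ are independent uniform signs, and $0\le a_j\le a'_j$, then
\begin{equation}\label{eq:contr}
\E F\Big(\sum_j\sigma_ja_je_j\Big)\le\E F\Big(\sum_j\sigma_ja'_je_j\Big).
\end{equation}

\begin{lemma}[Slepian, Gordon \cite{Gor85,Gor88}]\label{lem:comp}
Let $p\in\R^n$ and $u\in\R^m$ range over finite families, and let $\psi_{p,u}$ be real numbers. Let $G_0\in\R^{m\times n}$, $\gamma_0\in\R$, $\gamma\in\R^n$ and $\gamma'\in\R^m$ be independent and standard Gaussian. Set
\begin{align*}
X_{p,u}&=\langle u,G_0p\rangle+\|u\|_2\|p\|_2\gamma_0+\psi_{p,u},\\
Y_{p,u}&=\|p\|_2\langle\gamma',u\rangle+\|u\|_2\langle\gamma,p\rangle+\psi_{p,u}.
\end{align*}
Then
$$\E\max_p\max_uX_{p,u}\le\E\max_p\max_uY_{p,u},\qquad\E\max_p\min_uX_{p,u}\le\E\max_p\min_uY_{p,u}.$$
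\end{lemma}

\begin{lemma}[Majorizing measure theorem \cite{Tal05}]\label{lem:mm}
Every finite set $T\subset\R^n$ has successively finer partitions $\cA_0,\cA_1,\dots$ with $|\cA_r|\le2^{2^r}$ and
$$\sup_{x\in T}\sum_{r\ge0}2^{r/2}\diam A_r(x)\lesssim g(T).$$
Here $A_r(x)$ is the cell of $\cA_r$ that contains $x$, and diameters are Euclidean.
\end{lemma}

\end{document}
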